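# Optimal Observers for (max,plus) Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** State estimation is studied for timed event graphs subject to unknown delays. The observer of Hardouin, Maia, Cottenceau and Lhommeau is optimal among Luenberger observers; here the optimization is carried out over all observers. The best guaranteed estimate is obtained in closed form, and it can improve on the Luenberger estimate by an arbitrary amount. The least worst-case error is shown to be a covering radius for a synchronic distance. Necessary and sufficient conditions are given for exact estimation, for bounded error and for recovery of the asymptotic slopes. The optimal observer has a finite-dimensional realization whenever bounded error is achievable in real time, but not in general.

## I. Introduction

Timed event graphs (TEGs) model manufacturing, transportation and communication systems governed by synchronization and delay. Their firing dates obey (max,+) linear equations [2]. Usually only a few transitions carry a sensor, and the other firings must be inferred although unmeasured disturbances may postpone them.

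Hardouin, Maia, Cottenceau and Lhommeau [1] computed the greatest Luenberger gain whose estimated dates never exceed the true ones. They asked when the estimate has the same asymptotic slopes as the state, and when it equals the state, and they gave a sufficient condition in each case. Their observer is the standard one for this model [3]. It has been extended to weighted TEGs [4] and, with a disturbance on every transition, to P-time event graphs [5]. These works optimize a gain within a prescribed linear structure. Related problems include the reconstruction of linear functions of the state [6], [7], set estimation with interval holding times [8], and the computation of extremal firing sequences by linear programming [9].

This paper keeps the model of [1] and removes the restriction on the observer. Sections II and III fix the setting.

- Section IV gives an explicit observer which, on every trajectory, is at least as accurate as any other guaranteed observer (Proposition 1).
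- Section V determines the least worst-case error, in real time, with a lag, or off-line (Propositions 2 and 3). Both questions of [1] then receive necessary and sufficient conditions valid for arbitrary observers (Corollary 2 and Proposition 4). The new observer recovers slopes on graphs where the Luenberger observer cannot.
- Section VI asks whether the optimal observer is a finite-dimensional filter. It is when the real-time error can be bounded (Proposition 5), although exponential size is unavoidable (Proposition 6). In general its memory must grow linearly with time, even if a bounded loss of accuracy is accepted (Proposition 7).

As in [1], the model is known and disturbances can only delay events. Errors are measured in numbers of firings.

## II. Algebraic Setting

The nondecreasing series $s=\bigoplus_k s(k)\gamma^k$ with coefficients in $\overline{\mathbb Z}_{\max}$ form a complete idempotent semiring, with order $\preceq$, zero $\varepsilon$ and unit $e$.

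**Theorem 1** (see [2, Ch. 4]). *For matrices over a complete idempotent semiring, $A^*b$ is the least solution of $x=Ax\oplus b$ and of $x\succeq Ax\oplus b$, where $A^*=\bigoplus_{k\ge0}A^k$. The inequality $XG\preceq F$ has a greatest solution, denoted $F/G$.*

**Definition 1** (Counter). The counter of a series $s$ is the map $t\mapsto\inf\{k:s(k)\ge t\}$. When firings are numbered from $0$, it counts those occurring before date $t$.

This is a bijection onto the nondecreasing maps $\mathbb Z\to\mathbb Z\cup\{\pm\infty\}$ [2, Ch. 5]. In terms of counters, with $+\infty$ absorbing for addition,

$$(f\oplus g)(t)=\min(f(t),g(t)),\qquad (fg)(t)=\inf_\tau\big(f(t-\tau)+g(\tau)\big),\qquad f\preceq g\iff f\ge g. \tag{1}$$

Multiplication by the monomial $h\gamma^m$ sends $f$ to $m+f(\cdot-h)$. From now on, **series are identified with their counters**, and $\le$, $\min$, $\sup$ refer to the usual order. We write $t_+=\max(t,0)$.

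## III. TEG Description by Counters

Consider the model of [1],

$$x=Ax\oplus Bu\oplus Rw,\qquad y=Cx. \tag{2}$$

It has $n$ internal transitions, and its markings and holding times are nonnegative integers. The control $u$ is measured and the disturbance $w$ is not. Each entry $v_r$ of $v=(u,w)$ is attached to one internal transition $\iota(r)$, and each output copies one internal transition. Let $D$ be the set of disturbed transitions and $S$ the set of measured ones, called sensors. Every circuit is assumed to contain a token, and every transition to be reachable from an input.

Put $\Phi=A^*$, $\overline B=(B\;\;R)$ and $z=(u,y)$. Then

$$x=Ev,\qquad z=Hv,\qquad E=A^*\overline B,\qquad H=\begin{pmatrix}e&\varepsilon\\ CA^*B&CA^*R\end{pmatrix}.$$

The rows of $z$ are labelled by the controls and the sensors. The number $\Phi_{ij}(s)$ is the least number of tokens on a path from $j$ to $i$ of duration at least $s$, and $E_{ir}=\Phi_{i\,\iota(r)}$.

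Let $P_i$ be the set of inputs from which $i$ is reachable. For $r\in P_i$, let $\sigma_{ir}\in(0,\infty]$ be the least ratio tokens/duration of a circuit lying on a path from $\iota(r)$ to $i$. It is $\infty$ if no such circuit has positive duration. Put $\sigma_i=\min_{r\in P_i}\sigma_{ir}$.

**Properties 1.**

- **(P1)** $\Phi_{ij}(s)$ is nonnegative, is constant for $s\le0$ and tends to $+\infty$ with $s$. Moreover $\Phi_{ii}(0)=0$.
- **(P2)** $x_i(t)\le\Phi_{ij}(t-s)+x_j(s)$ and $x_{\iota(r)}\le v_r$. Hence replacing $w_r$ by $x_{\iota(r)}$ does not change the state.
- **(P3)** If $\sigma_{ir}<\infty$, then $E_{ir}(s)=\sigma_{ir}s_++O(1)$. If $\sigma_{ir}=\infty$, then $E_{ir}(s)$ is finite exactly for $s\le h_{ir}$, the greatest duration of a path from $\iota(r)$ to $i$.

Here (P1) holds because every circuit has a token, and (P2) follows from $A^*x=x\succeq\overline Bv$. For (P3), decompose a path into an elementary path and circuits, and conversely repeat a circuit of least ratio.

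Inputs range over the set $\mathcal V$ of vectors of counters that are finite and bounded below. Thus finitely many firings occur before any given date. The entries of $x$ and $z$ are then also finite and bounded below, hence constant in the remote past.

A pair (component, date) is called a *cell*. The letters $a=(i,t)$, $b=(j,s)$ and $c=(r,\tau)$ denote cells of $x$, $z$ and $v$. With $E_{ac}=E_{ir}(t-\tau)$ and $H_{bc}=H_{jr}(s-\tau)$,

$$x_a=\min_c\,(E_{ac}+v_c),\qquad z_b=\min_c\,(H_{bc}+v_c). \tag{3}$$

By (P1), each minimum is attained at a cell $c$ dated no later than $a$, respectively $b$. Such a cell is called a *cause*.

Two families of inputs in $\mathcal V$ will be used. The *step* of height $K\ge0$ on $r$ equals $0$ on the cells $(r,\tau)$ with $\tau\le0$, and $K$ on all other cells. Its state satisfies

$$\min(K,E_{ir}(t))\le x_i(t)\le E_{ir}(t). \tag{4}$$

For integers $K$ and $M$, the input $p=p^{a,K,M}$ is given by

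$$p_c=\max(-M,\;K-E_{ac}),\qquad\text{so that}\quad (Ep)_a\ge K. \tag{5}$$

## IV. Optimal Max-plus Observer

Let $\Omega_T$ be the set of cells of $z$ dated at most $T\in\mathbb Z\cup\{\infty\}$.

**Definition 2** (Observer). An observer with lag $\ell\in\mathbb N\cup\{\infty\}$ is any rule giving, for each $a=(i,t)$, a value $\phi_a(z)$ that depends only on the restriction of $z$ to $\Omega_{t+\ell}$. It is *safe* if $\phi_a(Hv)\ge(Ev)_a$ for all $a$ and all $v\in\mathcal V$.

Lag $0$ means real time and lag $\infty$ means off-line. By (1), safety is the constraint $\hat x\preceq x$ of [1], and a safe estimate is better when its counter is smaller.

Put $L=E/H$ and $L_{ab}=L_{ij}(t-s)$. The Luenberger observer with lag $\ell$ is

$$\hat x^{\ell}_a=\inf_{b\in\Omega_{t+\ell}}(L_{ab}+z_b). \tag{6}$$

**Lemma 1.** *We have*

$$L_{ab}=\sup\{E_{ac}-H_{bc}:H_{bc}<\infty\}=\sup_{v\in\mathcal V}\,(x_a-z_b). \tag{7}$$

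*In particular $\hat x^\ell$ is safe. Moreover, $\hat x^\infty$ is the estimate of [1, Prop. 2].*

*Proof.* The first equality is the inequality $LH\preceq E$ read through (1). If $c$ is a cause of $b$, then $x_a-z_b\le E_{ac}-H_{bc}$. Conversely, $p^{a,0,M}$ gives $x_a-z_b\ge\min(M,E_{ac})-H_{bc}$ whenever $H_{bc}<\infty$. Letting $M\to\infty$ proves (7).

The estimate of [1] is the least solution of $\xi=A\xi\oplus Bu\oplus L_x(C\xi\oplus y)$, where $L_x=E/(CE)$. We have $L=(A^*B\;\;L_x)$. Also $A^*L_x=L_x$, because $A^*L_xCE\preceq A^*E=E$. Hence $Lz=A^*(Bu\oplus L_xy)$, and every solution satisfies $\xi\succeq Lz$ by Theorem 1. Since $Lz\preceq x$ gives $CLz\preceq y$, the vector $Lz$ is itself a solution. ∎

The gain (7) allows for every conceivable cause of a measurement, although the other measurements may rule some of them out. Given data $z$ on $\Omega_T$, produced by some input, define

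$$\underline v_c=\sup\{z_b-H_{bc}:b\in\Omega_T,\ H_{bc}<\infty\},\qquad \mathcal C_b=\{c:H_{bc}<\infty,\ H_{bc}+\underline v_c=z_b\},$$

and

$$\overline x_a=\inf_{b\in\Omega_T}\Big(z_b+\sup_{c\in\mathcal C_b}(E_{ac}-H_{bc})\Big),\qquad \underline x_a=\inf\{E_{ac}+\underline v_c:E_{ac}<\infty\}. \tag{8}$$

The sets $\mathcal C_b$ are the classical covering sets of a one-sided (max,+) equation, also used to solve finite max-linear programs [11], [12]. The bound $\underline x$ is a residuated estimate of the kind used in [10]. An input $v'\in\mathcal V$ is called *consistent* if $Hv'=z$ on $\Omega_T$.

**Proposition 1.** *The values of $(Ev')_a$, for $v'$ consistent, are exactly the integers of the interval $[\underline x_a,\overline x_a]$.*

*Proof.* Let $v'$ be consistent. Then $v'\ge\underline v$, so $(Ev')_a\ge\underline x_a$. If $c$ is a cause of $b\in\Omega_T$ for $v'$, then

$$z_b=H_{bc}+v'_c\ge H_{bc}+\underline v_c\ge z_b.$$

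Thus $c\in\mathcal C_b$ and $(Ev')_a\le z_b+E_{ac}-H_{bc}$. This gives $(Ev')_a\le\overline x_a$.

Conversely, let $K$ be an integer of the interval and put $v'=\max(\underline v,p^{a,K,M})$. Each $\underline v_r$ is nondecreasing and bounded above by the true input, so $v'\in\mathcal V$. If $c\in\mathcal C_b$, then $H_{jr}(0)<\infty$ and $\underline v_c\ge\inf z_j-H_{jr}(0)$. We may therefore take $M$ so large that $\underline v_c\ge-M$ on all the sets $\mathcal C_b$.

Since $K\le\overline x_a$, each $\mathcal C_b$ contains a cell $c$ with $E_{ac}+\underline v_c\ge K$. At this cell $v'_c=\underline v_c$, so $(Hv')_b\le z_b$. The reverse inequality follows from $v'\ge\underline v$, and $v'$ is consistent. Finally,

$$(Ev')_a=\min_c\,\max\big(K,\;E_{ac}+\max(\underline v_c,-M)\big),$$

which equals $K$ for large $M$ because $\underline x_a\le K$. ∎

Write $\overline x^{\ell}_a$ for $\overline x_a$ computed with $T=t+\ell$.

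**Corollary 1.** *The observer $\overline x^\ell$ is safe, and $\overline x^\ell\le\phi$ on every trajectory for every safe observer $\phi$ with lag $\ell$. If $S\subseteq D$, then $\overline x^\ell=\hat x^\ell$.*

*Proof.* The first claim follows from Proposition 1. Suppose $S\subseteq D$ and let $b=(j,s)$. Put $c=(r,s)$, where $r=j$ if $j$ is a control, and $r$ is the disturbance of $j$ otherwise. Then $H_{bc}=0$. By (P2) some consistent input has the value $z_b$ at $c$, so $c\in\mathcal C_b$. By (P2) and (7), $L_{ab}\le E_{ac}$. Hence the gains in (6) and (8) agree. ∎

**Remark 1.** Suppose $0\le T<\infty$ and $z$ is constant up to date $0$. Then $\overline x_a$ is obtained by a finite computation. Cells $(j,s)$ with $s<0$ can be dropped from its infimum, since $\mathcal C_{(j,s)}\supseteq\mathcal C_{(j,0)}$. In $\mathcal C_{(j,s)}$, a cell $(r,\tau)$ with $\tau>s$ is dominated by $(r,s)$. The remaining cells satisfy

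$$H_{jr}(s-\tau)\le H_{jr}(0)+z_j(s)-z_j(\tau), \tag{9}$$

so there are finitely many of them. Inequality (9) holds for any cause and any data, because $z_j(\tau)\le H_{jr}(0)+v_r(\tau)$.

**Example 1.** Let $m\ge2$, $S=\{2,3\}$ and

$$x_i(t)=\min(w_i(t),\,m+x_3(t-1))\quad(i=1,2),\qquad x_3=\min(x_1,x_2).$$

For $w=(t_+,\,t_++1)$ one observes $x_3=t_+<x_2$, which forces $x_1=x_3$. Thus $\overline x^{0}$ is exact. The input $(t_++m,\,t_+)$ produces smaller data and a first state at least $t_++m-1$. Since (6) is safe and order preserving, on the first trajectory even $\hat x^\infty_1$ is wrong by at least $m-1$ firings at every date.

## V. Estimation Error

Although $\hat x^\ell$ can be improved on individual trajectories, its worst case cannot. This parallels the optimality of linear algorithms in classical optimal recovery [13]. For zero error, it corresponds to the link between kernel inclusion and factorization in dioids [14].

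**Lemma 2.** *Let $z=Hv$ and let $K\le\hat x^\ell_a$ be an integer. If $\ell=\infty$, assume that all entries of $z$ are unbounded. Then $Hp^{a,K,M}\le z$ on $\Omega_{t+\ell}$ for large $M$.*

*Proof.* Write $p=p^{a,K,M}$ and let $b\in\Omega_{t+\ell}$. By (7), some $c$ satisfies $H_{bc}<\infty$ and $H_{bc}+K-E_{ac}\le z_b$. Hence $(Hp)_b\le z_b$ once $M\ge H_{bc}-z_b$.

Only finitely many cells $b$ need this treatment. In the remote past, $z$ is constant and $Hp$ is nondecreasing. In the remote future, $z$ tends to infinity while $Hp$ is bounded above uniformly in $M\ge0$. ∎

**Proposition 2.** *If $\hat x^\ell_a-x_a\ge k$ for some input and some integer $k$, then two inputs have the same data on $\Omega_{t+\ell}$ and states differing by at least $k$ at $a$. Thus, for each transition, $\hat x^\ell$ has the least worst-case error among safe observers with lag $\ell$.*

*Proof.* First add $(\tau-t)_+$ to every entry of the input $v$. This leaves $x_a$ unchanged, does not decrease $\hat x^\ell_a$, and makes all entries of $z$ unbounded by (P1). Apply Lemma 2 with $K=x_a+k$. The inputs $p$ and $\min(p,v)$ have the same data on $\Omega_{t+\ell}$. Their states at $a$ are respectively at least $x_a+k$ and at most $x_a$. ∎

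To evaluate this error, we use a timed version of the synchronic distance of Petri net theory [15].

**Definition 3.** For transitions $i,j$ and $\theta\in\mathbb N$, let

$$d_\theta(i,j)=\sup\big(x_i(t)-x_j(t+\theta)\big)+\sup\big(x_j(t+\theta)-x_i(t)\big),$$

with suprema over $v\in\mathcal V$ and $t\in\mathbb Z$. The *covering radius* of the sensors is

$$\rho_\ell=\max_{i\in D}\ \min_{j\in S}\ \min_{\theta\in\mathbb N,\ \theta\le\ell}d_\theta(i,j),\qquad \max\emptyset=0,\quad\min\emptyset=\infty.$$

If $i\in D$, the second supremum equals $\Phi_{ji}(\theta)$, by (P2) and by (4) applied to the disturbance of $i$. Together with (7), this gives

$$d_\theta(i,j)=L_{ij}(-\theta)+\Phi_{ji}(\theta)\qquad(i\in D,\ j\in S). \tag{10}$$

If both transitions are disturbed, the same argument gives $d_\theta(i,j)=\Phi_{ij}(0)+\Phi_{ji}(\theta)$.

**Proposition 3.** *The least worst-case error $\sup_{v,a}(\phi_a-x_a)$ of a safe observer with lag $\ell$ is $\rho_\ell$. It is attained by $\hat x^\ell$ and by $\overline x^\ell$. Every observer with lag $\ell$, safe or not, has worst-case absolute error at least $\rho_\ell/2$.*

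*Proof.* By Proposition 2 and Corollary 1, it suffices to prove that $\sup(\hat x^\ell_a-x_a)=\rho_\ell$.

For the upper bound, assume $\rho_\ell<\infty$ and let $c=(r,\tau)$ be a cause of $a$. If $r$ is a control, then $b=c$ is measured and $L_{ab}\le E_{ac}$, so $\hat x^\ell_a\le x_a$. Otherwise put $k=\iota(r)$, and choose $j\in S$ and $\theta\le\ell$ with $d_\theta(k,j)\le\rho_\ell$. The cell $b=(j,\tau+\theta)$ lies in $\Omega_{t+\ell}$. By (P2) and (7),

$$L_{ab}\le E_{ac}+L_{kj}(-\theta),\qquad z_b\le\Phi_{jk}(\theta)+v_c.$$

Adding these and using (10) gives $\hat x^\ell_a\le x_a+\rho_\ell$.

For the lower bound, assume $D\ne\emptyset$ and let $i$ attain the maximum defining $\rho_\ell$. Apply a step of finite height $K\le\rho_\ell$ on its disturbance $r$. For $a=(i,0)$ we have $x_a=0$. Let $b=(j,s)\in\Omega_\ell$ have cause $c$.

If $v_c=K$, then $L_{ab}+z_b\ge E_{ac}+K\ge K$. Otherwise $c=(r,\tau)$ with $\tau\le0$, and $j\in S$. With $\theta=s_+$,

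$$L_{ab}+z_b=L_{ij}(-s)+\Phi_{ji}(s-\tau)\ge L_{ij}(-\theta)+\Phi_{ji}(\theta)\ge K.$$

Hence $\hat x^\ell_a\ge K$. ∎

**Remark 2.** Knowing that all inputs vanish up to date $0$ does not reduce this error. Add a constant to the two inputs of Proposition 2 to make them nonnegative, delay both by a long time, and reset them to $0$ on $t\le0$. The reset replaces states and data by their minima with fixed counters tending to infinity. The data remain equal, and for a long enough delay the difference of the states survives.

**Corollary 2.** *Consider arbitrary observers with lag $\ell$.*

*(i) Exact estimation is possible if and only if, for each $i\in D$, there are $j\in S$, $\theta\le\ell$ and $m\in\mathbb N$ such that row $j$ of $E$ is $\theta\gamma^m$ times row $i$.*

*(ii) Uniformly bounded error is possible if and only if, for each $i\in D$, there are $j\in S$ and $\theta\le\ell$ such that $P_j=P_i$ and, for all $r\in P_i$,*

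$$\sigma_{jr}=\sigma_{ir},\qquad\text{with } h_{jr}=h_{ir}+\theta\text{ when this slope is infinite.}$$

*(iii) The least number of sensors allowing bounded error is the number of strongly connected components that meet $D$.*

*Proof.* By Proposition 3, the properties in (i) and (ii) mean $\rho_\ell=0$ and $\rho_\ell<\infty$. By (3) and (4), an inequality $x_i(t)\le x_j(t+\theta)+m$ holds for all inputs exactly when $E_{ir}(s)\le E_{jr}(s+\theta)+m$ for all $r$ and $s$. The same is true of the reverse inequality. This proves (i), and (ii) follows using (P3).

A sensor $j$ in the component of $i$ gives $d_0(i,j)\le\Phi_{ij}(0)+\Phi_{ji}(0)<\infty$. Conversely, if one sensor serves both $i,i'\in D$, then $P_i=P_{i'}$. Each of these transitions is then reachable from the other. ∎

**Remark 3.** Since $d_0$ satisfies the triangle inequality, placing $k$ sensors to minimize $\rho_0$ is a $k$-center problem. Choose $k$ points of $D$ successively, each farthest from the previous ones [16]. If their radius is $\rho>0$, then $D$ contains $k+1$ points at mutual distance at least $\rho$, so every placement has radius at least $\rho/2$.

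As in [17], improving the factor $2$ is NP-hard. Replace each edge of a graph by two opposite places with one token, and disturb every transition. Then $\rho_0\le2$ if $S$ is a dominating set, and $\rho_0\ge4$ otherwise.

We turn to asymptotic slopes. Call an input *regular* if each $v_r(t)/t$ has a finite limit $\mu_r$ as $t\to\infty$. Then $x_i(t)/t$ tends to

$$\chi_i=\min\Big(\sigma_i,\ \min_{r\in P_i}\mu_r\Big).$$

The upper bound follows by taking $\tau=0$ or $\tau=t$ in (3). For the lower bound, if $0\le\nu<\chi_i$ and $r\in P_i$, then $E_{ir}(s)\ge\nu s-O(1)$ and $v_r(\tau)\ge\nu\tau-O(1)$ on $\mathbb Z$.

An observer *recovers the slopes* if $\phi_i(t)/t\to\chi_i$ for all $i$ and all regular inputs. Say that the TEG has *finite capacity* if each strongly connected component contains a circuit of positive duration.

**Proposition 4.** *Some observer recovers the slopes if and only if*

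$$\text{for each } i\in D \text{ there is } j\in S \text{ with } P_j=P_i \text{ and } \sigma_j=\sigma_i. \tag{11}$$

*In that case $\overline x^{\infty}$ does so, and under finite capacity so does $\overline x^{0}$. Under finite capacity, $\hat x^\ell$ recovers the slopes if and only if $\rho_\ell<\infty$.*

*Proof.* *Necessity.* Suppose (11) fails at $i$. Let $N$ be a positive integer exceeding all finite $\sigma_{kr}$. Take $v_r=Nt_+$ for $r\in P_i$ and $v_r=0$ otherwise, so that $\chi_i=\min(N,\sigma_i)>0$.

A sensor $j$ reachable from $i$ has $P_j\supseteq P_i$ and $\sigma_j\le\sigma_i$. Either $P_j\ne P_i$ and $y_j$ is bounded, or $\chi_j=\sigma_j<\sigma_i$. In both cases $\chi_j<\chi_i$ and $y_j(t)\le\chi_jt_++O(1)$.

Choose a rational $\nu\in[0,\chi_i)$ at least equal to all these $\chi_j$. Replace the disturbance of $i$ by its minimum with $M+\lceil\nu t_+\rceil$. Since $\Phi_{ji}(s)\ge\chi_js_+-O(1)$, the new terms in the minimum defining $y_j(t)$ are at least $M+\chi_jt_+-O(1)$. For large $M$ the data are unchanged, but the slope of $x_i$ has fallen to $\nu$.

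*Sufficiency.* Fix a regular input. All estimates below are uniform over consistent inputs. Let $i\in D$, let $j$ be given by (11), and let $v'$ be consistent on $\Omega_s$, with state $x'$. A cause $(r,\tau)$ of $(j,s)$ for $v'$ has $r\in P_j=P_i$ and $v'_r(\tau)\le y_j(s)$. With (9), this gives

$$x'_i(\tau)\le y_j(s)+O(1),\qquad E_{jr}(s-\tau)\le y_j(s)-y_j(\tau)+O(1). \tag{12}$$

For $s=0$, the second inequality bounds $\tau$ below by a constant $t_0\le0$. Thus $x'_i(t_0)\le O(1)$ for all $i\in D$, and the same holds for transitions attached to controls. By (P2) and (P3), for every transition $k$ and every lag,

$$\limsup_{t\to\infty}\overline x^{\ell}_k(t)/t\le\sigma_k. \tag{13}$$

We claim that this upper limit is at most $\chi_i$ when $k=i\in D$. By (11), $\chi_j=\chi_i$. By (13), we may assume $\chi_i<\sigma_i=\sigma_j$. Fix $\nu$ strictly between $\chi_i$ and $\sigma_j$. Uniformly in $\tau\le s$, we have $y_j(s)-y_j(\tau)\le\chi_i(s-\tau)+o(s)$. Hence (12) gives $(\nu-\chi_i)(s-\tau)\le o(s)$, and therefore

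$$x'_i(s-\eta(s))\le\chi_is+o(s)\qquad\text{for some integers } 0\le\eta(s)=o(s).$$

Off-line, take $s=\lceil(1+\epsilon)t\rceil$ and let $\epsilon\to0$. In real time under finite capacity, take $s=t$ and use (P2) with $\Phi_{ii}(\eta(t))=o(t)$. The claim follows in both cases.

Finally, $x'_k(t)\le E_{kr}(0)+x'_{\iota(r)}(t)$ for $r\in P_k$. The claim, or the inequality $x'_{\iota(r)}\le u_r$ for a control, bounds the upper limit in (13) by $\mu_r$. It is therefore at most $\chi_k$, and safety gives the matching lower bound.

*The Luenberger observer.* Bounded error implies equal slopes. Suppose $\rho_\ell=\infty$. Under finite capacity, the criterion of Corollary 2(ii) does not involve $\theta$. So some $i\in D$ has $d_\theta(i,j)=\infty$ for all $j\in S$ and all $\theta$. If $j$ is reachable from $i$, then $\Phi_{ji}$ is finite, and (10) forces $L_{ij}\equiv+\infty$.

Thus $\hat x^\ell_i$ does not depend on the disturbance of $i$. When all inputs equal $t_+$, safety gives $\liminf\hat x^\ell_i(t)/t>0$. Setting that disturbance to $0$ leaves $\hat x^\ell_i$ unchanged and makes $\chi_i=0$. ∎

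**Example 2.** Consider a line $u\to x_1\to x_2\to x_3$ whose transitions have self-loops of duration $1$ with $1$, $3$ and $2$ tokens. Let $D=\{2\}$ and $S=\{3\}$. Then $P_2=P_3$ and $\sigma_2=\sigma_3=1$, while $\sigma_{2w}=3\ne2=\sigma_{3w}$. No observer has bounded error, and the observer of [1] does not recover the slopes. The observer (8) recovers them in real time.

**Example 3.** The TEG treated in [1] has $D=\{1,2,3\}$, $S=\{1,3\}$ and

$$A=\begin{pmatrix}4\gamma&1&6\\ \gamma^2&2\gamma&\varepsilon\\ \varepsilon&\varepsilon&3\gamma\end{pmatrix}.$$

Here $d_\theta(2,1)=2+\Phi_{12}(\theta)$, $\Phi_{12}(0)=0$ and $d_\theta(2,3)=\infty$. The least worst-case error of a safe observer is exactly two firings, whatever the lag.

## VI. Recursive Realization

A real-time observer is *recursive* if its memory and its estimate at date $t+1$ are functions of $t$, of its memory at date $t$, and of $z(t+1)$. The upper bound below is a subset construction. The lower bounds count histories that some continuation distinguishes, as in automata theory.

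**Proposition 5.** *Assume $\rho_0<\infty$. Let $h\ge1$ bound the holding times and put $N=nh$. Then $\overline x^{0}$ has a recursive realization whose memory consists of $N$ counter values and $(\rho_0+1)^N$ bits. The number of operations per step does not depend on $t$.*

*Proof.* Let $I_t$ be the set of values of $X(t)=(x(t),\dots,x(t-h+1))$ over the inputs consistent on $\Omega_t$. By Proposition 3, each coordinate ranges in an interval of $\rho_0+1$ integers. So $I_t$ is described by its coordinatewise maximum, whose first block is $\overline x^0(t)$, and by $(\rho_0+1)^N$ bits.

Write $A=A_0\oplus A_1$, where $A_0$ collects the places of duration zero. The identity $x=A_0^*(A_1x\oplus\overline Bv)$ expresses $x(t+1)$ as a function of $X(t)$ and $v(t+1)$. By (P2), every element of $I_t$ comes from an input with $w_r=x_{\iota(r)}$ for all $r$. Such an input can be continued by any integers $w_r(t+1)\ge x_{\iota(r)}(t)$.

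Hence $I_{t+1}$ is obtained by applying this function to the elements of $I_t$ and these continuations, and keeping the results that match $y(t+1)$. It suffices to try the possible values of $x_{\iota(r)}(t+1)$ for $w_r(t+1)$. By Definition 3, they lie in an interval of $\rho_0+1$ integers determined by $y(t+1)$. ∎

For $h=1$ and $\rho_0\le1$, this uses at most $2^n$ bits besides the counters. The exponential cannot be avoided.

**Proposition 6.** *For each $k\ge1$ there is a strongly connected TEG with $n=8k+3$, markings and holding times at most $1$, and $\rho_0\le1$, for which every recursive realization of $\overline x^{0}$ needs at least $\binom{2k}{k}$ bits.*

*Proof.* Take the transitions

$$\alpha_m=w_m,\qquad \beta_m(t)=\min(\alpha_m(t),\,1+\beta_m(t-1))\qquad(0\le m\le2k),$$

and the measured transitions

$$g=\min_{0\le m\le 2k}\alpha_m,\qquad p_m=\min(\alpha_m,u_m),\qquad q_m=\min(\beta_m,u'_m)\qquad(1\le m\le2k).$$

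Join $g$ to every other transition by two opposite *extra places*, each with one token and duration zero. The graph becomes strongly connected, and $g\le\alpha_m\le g+1$ gives $\rho_0\le1$.

Consider inputs that vanish for $t<0$ and, for $t\ge0$, are either *late* (equal to $t$) or *on time* (equal to $t+1$). The extra places are then inactive, and $\beta_m$ is late exactly when $w_m$ has been late at least once.

List the $k$-subsets of $\{1,\dots,2k\}$ as $Q_0,\dots,Q_{T-1}$, where $T=\binom{2k}{k}$. For a family $\mathcal F$ of these sets and a $k$-subset $Q$, define data with $p_m=u_m$ and $q_m=u'_m$ as follows.

- For $0\le t<T$, all $q_m$ are late. If $Q_t\in\mathcal F$, then $g$ is late, and $p_m$ is late exactly for $m\in Q_t$. Otherwise $g$ and all $p_m$ are on time.
- At date $T$, $g$ and all $p_m$ are on time, and $q_m$ is on time exactly for $m\in Q$.

These data are produced by making $w_0$ late whenever $g$ is, with all other disturbances on time.

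Suppose $Q\notin\mathcal F$. For each $Q_t\in\mathcal F$, one can instead make a single $w_m$ with $m\in Q_t\setminus Q$ late at $t$. This keeps $w_0$ on time, so $\beta_0(T)=T+1$ is consistent.

Suppose $Q=Q_t\in\mathcal F$, and take any consistent input in $\mathcal V$. It satisfies $v_r(\tau)\ge\tau$ for $\tau\le T$, since $w_m\ge g$. Every place has at least as many tokens as time units, so a path through an extra place contributes at least $t+1$ to $g(t)$. Hence $w_m(t)=t$ for some $m$. The value $p_m(t)=t+1$ excludes $m\ge1$ outside $Q$, and $q_m(T)=T+1$ excludes $m\in Q$. Thus $m=0$ and $\beta_0(T)\le T$.

The optimal estimate at $T$ therefore reveals whether $Q\in\mathcal F$. The data before $T$ depend only on $\mathcal F$, and those at $T$ only on $Q$. So the $2^T$ families require distinct memories at date $T-1$. ∎

Without bounded error, no finite-dimensional realization need exist.

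**Proposition 7.** *Consider the TEG with $S=\{3,5\}$ and*

$$x_1(t)=\min(w_1(t),\,4+x_1(t-1)),\qquad x_2=w_2,\qquad x_3=\min(x_1,x_2),$$

$$x_4(t)=\min(x_2(t),\,1+x_4(t-1)),\qquad x_5=\min(x_4,u).$$

*Let $k,\delta$ be positive integers and $T=2k\delta$. A recursive observer satisfying $\overline x^{0}_1\le\phi_1\le\overline x^{0}_1+\delta$ at date $T+1$ needs at least $T/(2\delta)$ bits at date $T$. This holds even for data that vanish up to date $0$ and never exceed $3(T+1)$.*

*Proof.* Divide the first $T$ time steps into $2k$ blocks of length $\delta$. Consider the counters $f$ that vanish on $t\le0$, have increments $2$ on $k$ blocks and $3$ on the others, and have increments $2$ after $T$. There are $\binom{2k}{k}\ge2^k$ of them, and they agree from $T$ onward. Associate with $f$ the history $x_3=f$, $u=x_5=0$ up to date $T$.

Take two such counters, and let $s$ be the end of the first block on which they differ. Name them so that $f'(s)=f(s)+\delta$. Continue both histories at date $T+1$ by

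$$x_3=f(T+1),\qquad u=3(T+1),\qquad x_5=f'(s)+T+1-s. \tag{14}$$

Put $\omega(t)=f'(\max(t,s))$. Note that $\omega(\tau)-\tau$ is least at $\tau=s$, and that $x_4(T+1)=\min_{\tau\le T+1}(w_2(\tau)+T+1-\tau)$.

For $f'$, take $w_2=\omega$, and let $w_1$ equal $f'$ up to $s-1$, with increments $4$ afterwards. This produces the history and (14), with

$$x_1(T+1)=f'(s)+1+4(T+1-s).$$

For $f$, the history and (14) are produced by $w_1=f$ and $w_2=\max(f,\omega)$. For any input consistent with them, $x_5(T+1)\le x_2(s)+T+1-s$ gives $x_2(s)\ge f'(s)>x_3(s)$. Hence $x_1(s)=f(s)$, and

$$x_1(T+1)\le f(s)+4(T+1-s).$$

The two optimal estimates differ by at least $\delta+1$, although the continuation is the same. The memories at date $T$ must therefore differ. ∎

Such data can be stored in $O(T)$ bits by coding their increments in unary, so linear growth is the exact order for fixed $\delta$. An observer with finitely many integer registers of polynomial magnitude has $O(\log T)$ bits. If it is safe, it exceeds the optimal estimate by $\Omega(T/\log T)$ firings on some data, for arbitrarily large $T$.

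## VII. Conclusion

The best guaranteed observer of a TEG is obtained from the residuated gain by discarding the causes that the measurements exclude. The Luenberger observer of [1] has the same worst-case error, equal to the covering radius of the sensors. It can nevertheless be arbitrarily less accurate on a given trajectory, and it can miss slopes that the data determine. Exact estimation, bounded error and slope recovery have each been characterized.

Bounded real-time error is sufficient for a finite-dimensional realization, and some hypothesis is needed. A description of all TEGs admitting such a realization remains open. Extensions to interval holding times and to P-time event graphs may also be considered.
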